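\documentclass[11pt,a4paper]{article}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newcommand \N {\mathbb{N}}
\newcommand \R {\mathbf{R}}
\newcommand \D {\mathbf{D}}
\newcommand \K {\mathbf{K}}
\newcommand \LL {\mathbf{L}}
\newcommand \cE {\mathcal{E}}
\newcommand \cF {\mathcal{F}}
\newcommand \cG {\mathcal{G}}
\newcommand \cH {\mathcal{H}}
\newcommand \cQ {\mathcal{Q}}
\newcommand \cT {\mathcal{T}}
\newcommand \cU {\mathcal{U}}
\newcommand \sign {\mathrm{sign}}
\newcommand \SIGN {\mathrm{SIGN}}
\newcommand \Der {\mathrm{Der}}
\newcommand \Elim {\mathrm{Elim}}
\newcommand \Her {\mathrm{Her}}
\newcommand \HCo {\mathrm{HCo}}
\newcommand \Tra {\mathrm{Tra}}
\newcommand \Qu {\mathrm{Qu}}

\newtheorem{defn}{Definition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{remark}[defn]{Remark}
\newtheorem{notation}[defn]{Notation}

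\newenvironment{proof}[1]{
  \trivlist \item[\hskip \labelsep{\it #1}]}{\hfill\mbox{$\square$}
  \endtrivlist}

\title{Quantifier elimination with optimal degree based on \\ Tarski queries and short sign conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the degree needed to eliminate quantifiers over a real closed field, up to a factor depending only on the number of variables. For input polynomials of degree $d$ and quantifier blocks of sizes $n_1,\dots,n_\omega$, this degree is of order $d^N$ with $N=(n_1+1)\cdots(n_\omega+1)$. The upper bound does not depend on the number of input polynomials and needs no genericity assumption. When the variables are eliminated one at a time, the size of our eliminating family also has optimal order in the number of input polynomials. Finally, we give an algorithm, singly exponential for a fixed number of blocks, which reaches the optimal degree up to a power of $\log d$.
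\end{abstract}

\section{Introduction}

By Tarski's theorem \cite{Tarski}, every first order formula over a real closed field is equivalent to a quantifier free one. A basic quantitative question is how large the degree of the polynomials in the new formula has to be, when the given formula has $n$ quantified variables and involves $s$ polynomials of degree at most $d$.

Cylindrical Algebraic Decomposition \cite{Col} produces, after $n$ projections, polynomials of degree of order $d^{2^n}$. Their signs do not describe the cells in general. The usual remedy is to add derivatives and to keep projecting, and then the exponent grows with the number of free variables. Perrucci and Roy \cite{PR} constructed, by purely algebraic means, an eliminating family of degree of order $d^{4^n}$ for any number of free variables.

The critical point method takes advantage of the block structure of the quantifiers (\cite{GV,Ren,BPRQE}). For blocks of sizes $n_1,\dots,n_\omega$ it gives the degree bound $d^{O(n_1)\cdots O(n_\omega)}$ (see \cite[Theorem 14.16]{BPRbook}), in which every block contributes a constant factor to the exponent. In the other direction, doubly exponential growth is known to be unavoidable (\cite{Wei,DH,BD}).

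Sharper exponents have been obtained for one block of $n$ variables, under genericity assumptions and for descriptions valid outside a lower dimensional set of parameters. Le and Safey El Din \cite{LS} reach a degree of order $d^{n+1}$ for systems of equations. Gaillard and Safey El Din \cite{GS} reach the degree $(2s+n)d^{n+1}$ for zero-dimensional systems with $s$ inequalities.

The purpose of this paper is to find the exact order of growth of the degree, for every block structure and for arbitrary input (Theorem \ref{thm:main}), and to approach it with an algorithm (Theorem \ref{thm:algo}).

The main difficulty is to obtain a sharp bound which is independent of $s$. Sign determination at the solutions of a system uses products of logarithmically many input polynomials, and this costs a factor $\log d$ in the degree. We remove this factor by showing that every sign condition on polynomials of degree $d$ is a finite disjunction of sign conditions on \emph{boundedly many} polynomials of degree at most $14d$ (Theorem \ref{thm:short}). The proof combines valuation theory with an argument from additive combinatorics.

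We now fix the notation.

Throughout, $\R$ is a real closed field and $\D$ is a subring of $\R$. Degree means total degree. For a finite family $\cF\subset\R[x_1,\dots,x_k]$, the elements of $\{-1,0,1\}^{\cF}$ are called \emph{sign conditions} on $\cF$, and
$$
\SIGN(\cF)=\{\sign(\cF(x)) \mid x\in\R^k\}
$$
is the set of the realizable ones. We write $C(k)$, $C(k,d)$, etc.\ for positive quantities which depend only on the indicated arguments and may change from one occurrence to the next. The constants in $O(\cdot)$ are absolute.

A \emph{format} is a list $\pi=(n_1,\dots,n_\omega)$ of positive integers. We consider free variables $u=(u_1,\dots,u_\ell)$, $\ell\ge1$, and bound variables $y=(y^{(1)},\dots,y^{(\omega)})$, where $y^{(j)}$ is a block of $n_j$ variables. We put
$$
n=n_1+\dots+n_\omega,\qquad k=\ell+n,\qquad N=(n_1+1)\cdots(n_\omega+1).
$$
A \emph{formula of format $\pi$ over} $\cF\subset\R[u,y]$ is a formula
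\begin{equation}\label{eq:formula}
\Qu_1y^{(1)}\dots\Qu_\omega y^{(\omega)}\ \Phi(u,y),
\end{equation}
where each $\Qu_j$ is $\forall$ or $\exists$, and $\Phi$ is a Boolean combination of conditions on the signs of polynomials in $\cF$. A finite family $\cE\subset\R[u]$ is \emph{$\pi$-eliminating for} $\cF$ if every such formula is equivalent to
\begin{equation}\label{eq:output}
\bigvee_{\tau\in T}\big(\sign(\cE)=\tau\big)
\end{equation}
for some $T\subset\SIGN(\cE)$. Consecutive quantifiers are allowed to be equal. Hence the format $(1,\dots,1)$, for which $N=2^n$, covers all the prefixes with $n$ quantifiers. This is the setting of \cite{PR}.

\begin{theorem}\label{thm:main}
Let $\pi$ be a format, $s\ge1$ and $d\ge2$.
\begin{enumerate}
\item Every family $\cF\subset\R[u,y]$ of $s$ polynomials of degree at most $d$ has a $\pi$-eliminating family $\cE\subset\R[u]$ of degree at most
$$
C(k)\,d^{N}.
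$$
It has at most $C(k,d)\,s^{k^{O(\omega)}}$ elements, and at most $C(k,d)\,s^{2^n}$ elements if $\pi=(1,\dots,1)$.

\item If $\ell\ge2$ and $s\ge8N$, there is a formula of format $\pi$ over at most $s$ polynomials in $\mathbb{Z}[u,y]$ of degree at most $d$, with the following property. Every equivalent quantifier free formula contains a polynomial of degree at least
$$
d^N,
$$
and the sum of the degrees of its non-zero polynomials is at least $\lfloor s/(8N)\rfloor^Nd^N$.
\end{enumerate}
\end{theorem}

Thus, for a fixed number of variables, the optimal degree has order $d^{n+1}$ for a projection along $n$ variables, and order $d^{2^n}$ for an arbitrary prefix with $n$ quantifiers. In the second case the exponent $2^n$ of $s$ is optimal as well, among all families whose degree is bounded independently of $s$. For input with integer coefficients, the degree bound can be attained with integer coefficients (Remark \ref{rem:coefficients}).

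The proof of the first item uses a compactness argument. The next result is algorithmic. It loses a power of $\log d$, but it works inside any ring $\D$ and its degree bound does not depend on $\ell$.

\begin{theorem}\label{thm:algo}
Let $\cF\subset\D[u,y]$ be a family of $s$ polynomials of degree at most $d$, with $d\ge2$. One can compute a $\pi$-eliminating family $\cE\subset\D[u]$ for $\cF$ of degree at most
$$
C(n)\,d^N(\log_2d)^{N-1},
$$
together with a formula (\ref{eq:output}) equivalent to a given formula (\ref{eq:formula}), with complexity $(sd)^{k^{O(\omega)}}$.

If $\omega=1$, the degree is at most $4n(2d+1)^{n+1}\log_2(2d+1)$.

If $\pi=(1,\dots,1)$, then $\#\cE\le s^{2^n}d^{2^nk^{O(1)}}$ and the complexity is $s^{2^n(\ell+1)}d^{2^nk^{O(1)}}$.
\end{theorem}

For comparison, the complexity in \cite[Theorem 1]{PR} is $s^{2^k}d^{O(16^k\log d)}$, which is not polynomial in $d$ for fixed $k$.

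The plan of the paper is the following. Section \ref{sec:prelim} collects what we need on complexity, Thom encodings, Tarski queries and sign determination. Section \ref{sec:short} shows how to shorten sign conditions. Section \ref{sec:block} deals with the elimination of one block of variables. Theorems \ref{thm:main} and \ref{thm:algo} are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We use freely the Tarski--Seidenberg transfer principle. We also use the fact that a continuous semialgebraic function attains its minimum on a non-empty closed and bounded semialgebraic set (see \cite[Chapters 2 and 3]{BPRbook}).

\subsection{Complexity}

The \emph{complexity} of an algorithm is the number of arithmetic operations, exact divisions and sign tests it performs in $\D$. As in \cite{PR}, purely combinatorial work on sign conditions, cardinalities and truth values is not counted.

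We use two known algorithms. Let $\cG$ be a family of $m$ polynomials over $\D$, of degree at most $q$, in $\kappa$ variables, with $q\ge2$.
\begin{itemize}
\item The set $\SIGN(\cG)$ has $(mq)^{O(\kappa)}$ elements and can be computed with complexity $m^{\kappa+1}q^{O(\kappa)}$ \cite[Theorem 13.22]{BPRbook}.
\item One block of existential quantifiers in front of a sign condition on $\cG$ can be eliminated with complexity $(mq)^{O(\kappa^2)}$. The output has $(mq)^{O(\kappa^2)}$ polynomials, of degree $q^{O(\kappa)}$ \cite[Theorem 14.16]{BPRbook}.
\end{itemize}
These algorithms only serve to list the cases which actually occur. The polynomials they produce never enter our eliminating families.

\begin{lemma}\label{lem:list}
Suppose that the $\kappa\ge2$ variables of $\cG$ are split as $(w,y)$, with $w=(w_1,\dots,w_r)$. There are $(mq)^{\kappa^{O(1)}}$ different sets $\SIGN(\cG(\xi,y))$ with $\xi\in\R^r$, and they can be listed with complexity $(mq)^{\kappa^{O(1)}}$.
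\end{lemma}

\begin{proof}{Proof:}
For each $\sigma\in\SIGN(\cG)$, eliminate the quantifiers from $\exists y\,(\sign(\cG)=\sigma)$. Then list the realizable sign conditions on the family of all the resulting polynomials. Each of them determines one of the required sets, and all these sets are obtained in this way.
\end{proof}

\subsection{Thom encodings}

In this subsection $y$ is a single variable. We write $\Der(P)$ for the list formed by $P$ and all its non-zero derivatives with respect to $y$.

Let $P\in\R[y]$ be non-zero. The \emph{Thom encoding} of a real root $\theta$ of $P$ is the list of signs of $\Der(P)$ at $\theta$. No other point of $\R$ gives the same list. Moreover, if two points of $\R$ give different lists of signs of $\Der(P)$, these lists determine which point is the larger one (see \cite{CR} and \cite[Section 2.1]{BPRbook}).

The following consequence is essentially contained in \cite[Section 3.2]{PR}.

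\begin{lemma}\label{lem:pairs}
Let $\cF\subset\R[u,y]$ be finite and let $\upsilon\in\R^\ell$. The sets
$$
\SIGN\big((\Der(P)\cup\Der(Q))(\upsilon,y)\big),\qquad P,Q\in\cF,
$$
determine $\SIGN(\cF(\upsilon,y))$.
\end{lemma}

\begin{proof}{Proof:}
We specialize all the polynomials at $\upsilon$. The set attached to $(P,P)$ tells whether $P$ is zero. If it is not, the set gives the degree of $P$, the sign of its leading coefficient and the Thom encodings of its real roots.

Let $P$ and $Q$ be non-zero. The Thom encoding of a root $\theta$ of $Q$ extends to exactly one element of the set attached to $(P,Q)$. This gives the signs of $\Der(P)$ at $\theta$, so $\theta$ can be compared with every root of $P$. Hence we know the ordered list of the roots of the non-zero polynomials in $\cF$, and which polynomials vanish at each of them.

To the left of all its roots, the sign of $P$ is given by its degree and its leading coefficient. Immediately to the right of a root, it is the sign of the first derivative which does not vanish at that root. This gives the signs of $\cF$ at every root and on every interval of the resulting subdivision of $\R$.
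\end{proof}

\subsection{Tarski queries}

We consider parameters $w=(w_1,\dots,w_r)$ and variables $y=(y_1,\dots,y_n)$.

\begin{defn}
A \emph{monic system of degree $p$} is a list $G=(G_1,\dots,G_n)$ in $\D[w,y]$ such that each $G_j-y_j^p$ has total degree less than $p$ in $(w,y)$. For $\xi\in\R^r$ we put
$$
Z_G(\xi)=\{\theta\in\R^n\mid G(\xi,\theta)=0\}.
$$
\end{defn}

The leading terms $y_j^p$ are monic and pairwise coprime. So $G$ is a Gr\"obner basis, and it remains one after any specialization of $w$. Therefore $\D[w,y]/(G)$ is a free $\D[w]$-module with basis $y^a$, $a\in\{0,\dots,p-1\}^n$, and
$$
\#Z_G(\xi)\le p^n\quad\hbox{for every }\xi\in\R^r.
$$
For $Q\in\D[w,y]$, let $\Tra(Q)\in\D[w]$ be the trace of multiplication by $Q$ in this module. The \emph{Hermite matrix} of $G$ and $Q$ is
$$
\Her(G;Q)=\big(\Tra(Q\,y^{a+b})\big)_{a,b\in\{0,\dots,p-1\}^n}.
$$
Its construction commutes with specialization of $w$, so the following classical result applies at every $\xi$ (see \cite[Theorem 4.100]{BPRbook}).

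\begin{theorem}[Hermite's Theory]\label{thm:hermite}
For every $\xi\in\R^r$, the signature of $\Her(G;Q)(\xi)$ is the Tarski query
$$
\sum_{\theta\in Z_G(\xi)}\sign(Q(\xi,\theta)).
$$
\end{theorem}

The next estimate is the one used in \cite{GS} for generic systems.

\begin{lemma}\label{lem:degree}
The coefficients of the characteristic polynomial of $\Her(G;Q)$ have degree at most $p^n(\deg Q+np)$.
\end{lemma}

\begin{proof}{Proof:}
Reduction modulo $G$ does not increase the total degree. So the coefficient of $y^a$ in the remainder of $Qy^b$ has degree at most $\deg Q+|b|-|a|$. It follows that $\deg\Tra(Q)\le\deg Q$, and that the entry $(a,b)$ of $\Her(G;Q)$ has degree at most $\deg Q+|a|+|b|$. Every principal minor then has degree at most
$$
\sum_a(\deg Q+2|a|)=p^n\big(\deg Q+n(p-1)\big).
$$
Up to sign, the coefficients in the statement are sums of principal minors.
\end{proof}

\subsection{Sign determination}

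\begin{notation}
Let $G$ be a monic system of degree $p$ and let $\cQ\subset\D[w,y]$ be finite. For $\xi\in\R^r$, we denote by $c_\cQ(\xi)$ the function
$$
\{-1,0,1\}^{\cQ}\to\N,\qquad \sigma\mapsto\#\{\theta\in Z_G(\xi)\mid\sign(\cQ(\xi,\theta))=\sigma\},
$$
and by $\Sigma_\cQ(\xi)$ its support. We denote by $\HCo(G;\cQ)\subset\D[w]$ the family of the non-leading coefficients of the characteristic polynomials of the matrices
$$
\Her\Big(G;\prod_{Q\in\cQ}Q^{\alpha(Q)}\Big),\qquad\alpha\in\{0,1,2\}^{\cQ}.
$$
\end{notation}

\begin{proposition}\label{prop:signdet}
Suppose that $\cQ$ has at most $t$ elements, of degree at most $q$. Then $\HCo(G;\cQ)$ has at most $3^tp^n$ elements, of degree at most
$$
p^n(2tq+np),
$$
and for every $\xi\in\R^r$ their signs at $\xi$ determine $c_\cQ(\xi)$.
\end{proposition}

\begin{proof}{Proof:}
The degree bound follows from Lemma \ref{lem:degree}. A symmetric matrix over $\R$ has all its eigenvalues in $\R$. By Descartes' rule, its signature is therefore determined by the signs of the coefficients of its characteristic polynomial. So Theorem \ref{thm:hermite} gives the Tarski queries of all the products above.

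On $\{-1,0,1\}$, the indicator functions of $0$, $1$ and $-1$ are $1-x^2$, $(x^2+x)/2$ and $(x^2-x)/2$. Hence every value of $c_\cQ(\xi)$ is a fixed rational linear combination of these queries.
\end{proof}

To keep the degree low we need $t$ to be small. The first item of the next lemma is the known logarithmic bound on the length of the products in sign determination (\cite{Canny}, \cite[Chapter 10]{BPRbook}, \cite{PR}), in the form in which we use it.

If $\cQ\subset\cT$, the \emph{marginal} on $\cQ$ of a function $c$ on $\{-1,0,1\}^{\cT}$ sends a sign condition on $\cQ$ to the sum of the values of $c$ at its extensions. For instance, $c_\cQ(\xi)$ is the marginal of $c_\cT(\xi)$.

\begin{lemma}\label{lem:separate}
Let $\cT$ be finite, and let $c,c':\{-1,0,1\}^{\cT}\to\N$ have supports $\Sigma,\Sigma'$ with at most $D$ elements each.
\begin{enumerate}
\item If $c\ne c'$, there is $\cQ\subset\cT$ with $\#\cQ\le\log_2(2D)$ on which $c$ and $c'$ have different marginals.
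\item If $\Sigma\ne\Sigma'$, there is $\cQ\subset\cT$ with $\#\cQ\le D$ such that $\Sigma$ and $\Sigma'$ have different projections to $\{-1,0,1\}^{\cQ}$.
\end{enumerate}
\end{lemma}

\begin{proof}{Proof:}
For the first item, start with the support $S$ of $c-c'$. As long as $\#S\ge2$, choose a coordinate which is not constant on $S$, and replace $S$ by the smallest non-empty fiber of this coordinate. After at most $\log_2(2D)$ steps one element is left. The marginal of $c-c'$ on the chosen coordinates does not vanish at the restriction of this element.

For the second item, we may suppose that there is $\sigma\in\Sigma\setminus\Sigma'$. For each $\sigma'\in\Sigma'$ choose a coordinate at which $\sigma'$ differs from $\sigma$.
\end{proof}

\section{Shortening sign conditions}\label{sec:short}

In this section $x=(x_1,\dots,x_\kappa)$. A \emph{$(t,q)$-cell} is a subset of $\R^\kappa$ defined by a sign condition on at most $t$ polynomials in $\R[x]$ of degree at most $q$. It need not be connected. We prove the following result.

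\begin{theorem}\label{thm:short}
For every $\kappa$ there is an integer $\nu(\kappa)$ with the following property. Let $\cQ\subset\R[x]$ be a family of at most $m$ polynomials of degree at most $q$. Then $\R^\kappa$ is covered by at most $C(\kappa,q,m)$ sets, each of which is a $(\nu(\kappa),14q)$-cell on which $\sign(\cQ)$ is constant.
\end{theorem}

This may be compared with the theorem of Br\"ocker and Scheiderer \cite[Section 6.5]{BCR}, by which a basic open subset of $\R^\kappa$ can be defined by $\kappa$ inequalities. Here we allow finite unions and more inequalities, and we obtain a linear bound on the degree.

\subsection{A covering lemma}

We begin with a form of Bogolyubov's observation that triple convolutions are almost periodic (see \cite[Chapter 4]{TV} and \cite{CS} for results of this kind). For a subset $B$ of an abelian group we write $3B=B+B+B$.

\begin{lemma}\label{lem:cover}
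Let $A$ and $B$ be finite non-empty subsets of an abelian group $\Gamma$, and let $\beta$ be a positive integer such that $\#(A+3B)\le\beta\,\#B$. Then there is $X\subset\Gamma$ with
$$
\#X\le\rho(\beta):=(9\beta)^{16\beta^3}
$$
which meets $a+3B$ for every $a\in A$.
\end{lemma}

\begin{proof}{Proof:}
Put $b=\#B$ and $\varepsilon=1/(4\beta)$. For $f:\Gamma\to\mathbb{R}$ with finite support, let
$$
Tf(z)=\frac1b\sum_{\gamma\in B}f(z-\gamma).
$$
Then $\|Tf\|_2\le\|f\|_2$, and $\|Tf\|_\infty\le b^{-1/2}\|f\|_2$ by the Cauchy--Schwarz inequality.

Restrict $T$ to the Euclidean space of the functions supported on $A+B$. The sum of the squares of the singular values of this restriction is $\#(A+B)/b\le\beta$. So at most $\beta/\varepsilon^2=16\beta^3$ of them exceed $\varepsilon$. Hence this space has a subspace $E$, with $\dim E\le16\beta^3$, such that $\|Tf\|_2\le\varepsilon\|f\|_2$ on the orthogonal complement of $E$.

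For $a\in A$ consider the unit vector $f_a=b^{-1/2}\mathbf{1}_{a+B}$. Let $A_0\subset A$ be maximal such that the projections to $E$ of the $f_a$, $a\in A_0$, are at mutual distance greater than $\varepsilon$. Comparing volumes of balls gives
$$
\#A_0\le(1+2/\varepsilon)^{\dim E}\le\rho(\beta).
$$
By maximality, for every $a\in A$ there is $a_0\in A_0$ such that $\|T(f_a-f_{a_0})\|_2\le\varepsilon+2\varepsilon$, and therefore
\begin{equation}\label{eq:close}
\|T^2f_a-T^2f_{a_0}\|_\infty\le3\varepsilon\,b^{-1/2}.
\end{equation}

The function $T^2f_{a_0}$ is non-negative and the sum of its values is $b^{1/2}$. Its support $a_0+3B$ has at most $\beta b$ elements. So there is a point $z(a_0)$ at which its value is at least $b^{-1/2}/\beta=4\varepsilon\,b^{-1/2}$. By (\ref{eq:close}), $T^2f_a$ is positive at $z(a_0)$, which means that $z(a_0)\in a+3B$. We take $X=\{z(a_0)\mid a_0\in A_0\}$.
\end{proof}

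\subsection{Valuations of polynomials at a point}

In this subsection, $\K$ is either a subfield of $\mathbb{R}$ or a Hahn field $\mathbb{R}((t^\Lambda))$, with $\Lambda$ a divisible ordered abelian group. Such a Hahn field is real closed and maximally complete, and every real closed field embeds in one of them (\cite{Kap,MR}).

Let $\LL$ be an ordered field extension of $\K$. Let $v$ be its natural valuation: $v(z)\ge v(z')$ if and only if $|z|\le j|z'|$ for some $j\in\N$. On $\K$ it induces the trivial valuation or the $t$-adic valuation. Since $v(\K^\times)$ is divisible, the group
$$
\Gamma=v(\LL^\times)/v(\K^\times)
$$
is torsion free. We write $\bar v(z)$ for the class of $v(z)$ in $\Gamma$.

Let $V\subset\LL$ be a finite dimensional $\K$-vector space. It has a \emph{separated basis}, that is, a basis $e_1,\dots,e_h$ such that
$$
v\Big(\sum_ia_ie_i\Big)=\min_iv(a_ie_i)\quad\hbox{for all }a_1,\dots,a_h\in\K.
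$$
If $v$ is trivial on $\K$, any basis adapted to the filtration of $V$ by $v$ is separated. Otherwise, this is a standard property of maximally complete fields \cite[Proposition 12.1]{HHM}.

For $\gamma\in v(\LL^\times)$, let $\mu_V(\gamma)$ be the dimension, over the residue field of $\K$, of
$$
\{z\in V\mid v(z)\ge\gamma\}\,/\,\{z\in V\mid v(z)>\gamma\}.
$$
It is equal to the number of indices $i$ with $v(e_i)-\gamma\in v(\K^\times)$. So $\mu_V$ is a function on $\Gamma$, its support is $\bar v(V\setminus\{0\})$, and
\begin{equation}\label{eq:mass}
\sum_{\gamma\in\Gamma}\mu_V(\gamma)=\dim V.
\end{equation}
Let $W$ be another such space and let $z\in\LL^\times$ satisfy $zV\subset W$. Multiplication by $z$ induces injective maps between the quotients above, so
\begin{equation}\label{eq:shift}
\mu_W(\gamma+\bar v(z))\ge\mu_V(\gamma)\quad\hbox{for every }\gamma\in\Gamma.
\end{equation}

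\begin{lemma}\label{lem:classes}
Let $\theta\in\LL^\kappa$ and $q\in\N$. There is $X\subset\Gamma$ with $\#X\le\rho(7^\kappa)$ satisfying the following. For every $Q\in\K[x]$ of degree at most $q$ with $Q(\theta)\ne0$, there is $h\in\K[x]$ of degree at most $3q$ such that $h(\theta)\ne0$ and
$$
\bar v\big(Q(\theta)h(\theta)^2\big)\in X.
$$
\end{lemma}

\begin{proof}{Proof:}
Let $V$ and $W$ be the spaces of the values at $\theta$ of the polynomials in $\K[x]$ of degree at most $q$ and at most $7q$, respectively.

Consider the standard monomials of the ideal $\{P\in\K[x]\mid P(\theta)=0\}$ for a graded monomial order. Then $\dim V$ and $\dim W$ are the numbers of standard monomials of degree at most $q$ and at most $7q$. A divisor of a standard monomial is standard. Thus, dividing all the exponents by $7$ and rounding down maps the second set of monomials to the first one, with fibers of size at most $7^\kappa$. Therefore
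$$
\dim W\le7^\kappa\dim V.
$$

For $j\ge1$ put
$$
A_j=\{\gamma\in\Gamma\mid\mu_V(\gamma)\ge j\},\qquad A'_j=\{\gamma\in\Gamma\mid\mu_W(\gamma)\ge j\}.
$$
By (\ref{eq:mass}) we have $\sum_j\#A_j=\dim V\ge1$ and $\sum_j\#A'_j=\dim W$. So there is $j$ such that $A_j\ne\emptyset$ and $\#A'_j\le7^\kappa\,\#A_j$. Let
$$
A=A_1=\bar v(V\setminus\{0\}),\qquad B=\{2\gamma\mid\gamma\in A_j\}.
$$
Since $\Gamma$ is torsion free, $\#B=\#A_j$.

An element of $A+3B$ can be written as $\gamma+\bar v(z)$, where $\gamma\in A_j$ and $z$ is a product of six non-zero elements of $V$. Since $zV\subset W$, it belongs to $A'_j$ by (\ref{eq:shift}). Hence $\#(A+3B)\le7^\kappa\,\#B$. Let $X$ be given by Lemma \ref{lem:cover}.

For $Q$ as in the statement we have $\bar v(Q(\theta))\in A$. So there are $\gamma_1,\gamma_2,\gamma_3\in A_j$ with
$$
\bar v(Q(\theta))+2\gamma_1+2\gamma_2+2\gamma_3\in X.
$$
We choose $h_i\in\K[x]$ of degree at most $q$ with $\bar v(h_i(\theta))=\gamma_i$, and we take $h=h_1h_2h_3$.
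\end{proof}

From now on, $\nu(\kappa)=2\rho(7^\kappa)+1$.

\begin{proposition}\label{prop:local}
Let $\cQ\subset\K[x]$ be a finite family of degree at most $q$ and let $\theta\in\LL^\kappa$. There is a sign condition on at most $\nu(\kappa)$ polynomials in $\K[x]$, of degree at most $14q$, which holds at $\theta$ and which implies $\sign(\cQ)=\sign(\cQ(\theta))$ in every ordered field extension of $\K$.
\end{proposition}

\begin{proof}{Proof:}
For the polynomials in $\cQ$ which vanish at $\theta$ we use a single equation, namely the vanishing of the sum of their squares.

By Lemma \ref{lem:classes}, the other polynomials can be distributed into at most $\rho(7^\kappa)$ groups with the following property. For each group $Q_1,\dots,Q_j$ there are $h_1,\dots,h_j$, of degree at most $3q$, such that the elements $Q_i(\theta)h_i(\theta)^2$ are non-zero and have the same class in $\Gamma$.

Consider one group. Multiplying these elements by suitable elements of $\K^\times$, we make them positive and of equal valuation. Their ratios then lie between positive rational numbers. Multiplying further by rational numbers, we find $a_1,\dots,a_j\in\K^\times$ such that the polynomials $f_i=a_iQ_ih_i^2$ satisfy
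$$
f_1(\theta)>0,\qquad\Big|\frac{f_i(\theta)}{f_1(\theta)}-1\Big|<\frac1j\quad(1\le i\le j).
$$
Hence $\theta$ satisfies the two inequalities
$$
f_1>0,\qquad f_1^2-\sum_{2\le i\le j}(f_i-f_1)^2>0,
$$
which have degree at most $14q$. At any point where they hold, every $f_i$ is positive, so $\sign(Q_i)=\sign(a_i)=\sign(Q_i(\theta))$. The equation above, together with these two inequalities for each group, forms the required sign condition.
\end{proof}

\subsection{From a point to the whole space}

\begin{proof}{Proof of Theorem \ref{thm:short}:}
Suppose first that $\cQ\subset\K[x]$, with $\K$ as in the previous subsection. Consider all the sign conditions on at most $\nu(\kappa)$ polynomials in $\K[x]$, of degree at most $14q$, which imply one fixed sign condition on $\cQ$ in every real closed extension of $\K$. By Proposition \ref{prop:local}, every point with coordinates in any real closed extension of $\K$ satisfies one of them. By the compactness theorem of first order logic, finitely many of them already have this property. In particular, a finite cover of the required kind exists when $\R$ is a Hahn field.

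Now fix $\kappa$, $q$ and $m$, and let $z$ be the vector of coefficients of a list of $m$ polynomials of degree at most $q$. For each $M$, the existence of a cover of the required kind by at most $M$ cells is expressed by a first order formula $\Xi_M(z)$ in the language of ordered rings. Clearly $\Xi_M$ implies $\Xi_{M+1}$.

Let $z$ have its entries in any real closed field, and embed this field in a Hahn field. Some $\Xi_M(z)$ holds in the Hahn field, and by the transfer principle it holds in the given field. Thus the theory of real closed fields together with all the formulas $\neg\Xi_M(z)$ has no model. By the compactness theorem again, there is $M=C(\kappa,q,m)$ such that $\Xi_M(z)$ holds for every $z$ in every real closed field.
\end{proof}

\begin{remark}\label{rem:arch}
Suppose that $\cQ\subset\D[x]$ and that the fraction field of $\D$ is archimedean. We can take this field as $\K$ in the first paragraph of the proof. After clearing denominators, we get a finite cover whose cells are defined by polynomials in $\D[x]$. We do not claim a uniform bound on the number of cells in this case.
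\end{remark}

\section{Eliminating one block}\label{sec:block}

In this section $y=(y_1,\dots,y_n)$ is a single block. We first treat the signs of a family at the solutions of a monic system, and then we reduce the general case to this one.

\subsection{Parametric sign determination}

\begin{proposition}\label{prop:param}
Let $G\subset\D[w,y]$ be a monic system of degree $p\ge5$, with $r\ge1$ parameters, and put $\kappa=r+n$. Let $\cT\subset\D[w,y]$ be a family of $m\ge1$ polynomials of degree at most $p+1$. There are two families $\cH(G;\cT)\subset\D[w]$ and $\cH^*(G;\cT)\subset\R[w]$ such that, for every $\xi\in\R^r$, the signs of either of them at $\xi$ determine $\Sigma_\cT(\xi)$. They satisfy the following bounds.
\begin{enumerate}
\item The family $\cH(G;\cT)$ has degree at most $4np^{n+1}\log_2p$. Its cardinality and the complexity of computing it are $(mp)^{\kappa^{O(1)}}$.
\item The family $\cH^*(G;\cT)$ has degree at most $C(\kappa)\,p^{n+1}$ and at most $C(\kappa,p)\,m^{\kappa^{O(1)}}$ elements.
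\end{enumerate}
\end{proposition}

\begin{proof}{Proof:}
{\it First Step:} We list the functions $c_\cT(\xi)$, $\xi\in\R^r$.

Let $\chi_j(w,y_j)$ be the characteristic polynomial of multiplication by $y_j$ in $\D[w,y]/(G)$. It is monic in $y_j$, and it belongs to $(G)$ by the Cayley--Hamilton theorem. Its total degree is at most $p^n$, by the estimate at the beginning of the proof of Lemma \ref{lem:degree}. Let $\cG$ be the union of $G$, $\cT$ and the lists $\Der(\chi_j)$, where $\chi_j$ is differentiated with respect to $y_j$.

Two different points of $Z_G(\xi)$ differ in some coordinate $j$, and these coordinates have different Thom encodings as roots of $\chi_j(\xi,y_j)$. So $Z_G(\xi)$ is in bijection with the set of the elements of $\SIGN(\cG(\xi,y))$ which vanish on $G$, and this set determines $c_\cT(\xi)$. By Lemma \ref{lem:list}, there are $(mp)^{\kappa^{O(1)}}$ different functions $c_\cT(\xi)$, and they can be listed with complexity $(mp)^{\kappa^{O(1)}}$.

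{\it Second Step:} We construct $\cH(G;\cT)$.

For each pair of different functions in the list, we choose $\cQ\subset\cT$ by the first item of Lemma \ref{lem:separate}, with $D=p^n$. Let $\cH(G;\cT)$ be the union of the families $\HCo(G;\cQ)$. By Proposition \ref{prop:signdet}, its signs at $\xi$ determine the marginals of $c_\cT(\xi)$ on all the chosen subfamilies. Exactly one function in the list has these marginals. So $c_\cT(\xi)$ and its support are determined.

Since $\#\cQ\le1+n\log_2p$ and $p\ge5$, the degree is at most
$$
p^n\big(2(1+n\log_2p)(p+1)+np\big)\le4np^{n+1}\log_2p.
$$
Each $\HCo(G;\cQ)$ involves $p^{O(n)}$ matrices of size $p^n$. We compute them by reduction modulo $G$, and we compute their characteristic polynomials with the division free algorithm of Berkowitz \cite{Berk}. All the polynomials involved have degree $p^{O(n)}$ and at most $\kappa$ variables. So the complexity for each $\cQ$ is $p^{\kappa^{O(1)}}$, and the first item follows.

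{\it Third Step:} We construct $\cH^*(G;\cT)$.

For each pair of different supports of functions in the list, we choose $\cQ\subset\cT$ with $\#\cQ\le p^n$ by the second item of Lemma \ref{lem:separate}. By Theorem \ref{thm:short}, $\R^\kappa$ is covered by at most $C(\kappa,p)$ cells on which $\sign(\cQ)$ is constant. Each cell is defined by a sign condition on a family $\cU$ of at most $\nu(\kappa)$ polynomials of degree at most $14(p+1)$. Let $\cH^*(G;\cT)$ be the union of all the families $\HCo(G;\cU)$, computed over the ring $\R$.

By Proposition \ref{prop:signdet}, the signs of this union at $\xi$ determine which cells meet $\{\xi\}\times Z_G(\xi)$. Hence they determine $\Sigma_\cQ(\xi)$ for every chosen $\cQ$. These sets are projections of $\Sigma_\cT(\xi)$, and only one of the listed supports has these projections. So $\Sigma_\cT(\xi)$ is determined.

The degree is at most
$$
p^n\big(28\,\nu(\kappa)(p+1)+np\big)\le C(\kappa)\,p^{n+1}.
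$$
Each of the $(mp)^{\kappa^{O(1)}}$ chosen subfamilies contributes at most $C(\kappa,p)$ polynomials.
\end{proof}

\subsection{Fixing the sign conditions realized in a fiber}

Let $\cF\subset\D[u,y]$ be a family of $s$ polynomials of degree at most $d$, with $d\ge2$. We attach to it monic systems of degree
$$
p=2d+1,
$$
with parameters $w=(u,\delta,\lambda)$, where $\delta$ and $\lambda$ are new variables. We combine the deformation by high powers of the variables, usual in the critical point method (\cite{GV,BPRQE}), with the quadratic penalty from constrained optimization.

\begin{notation}
We consider the family
$$
\cT=\{1-\delta\|y\|^2\}\ \cup\ \bigcup_{P\in\cF}\{1-\delta\lambda P^2,\ P-\delta,\ P+\delta\},
$$
which has degree at most $p+1$. For $\sigma\in\SIGN(\cF)$, we denote by $\Theta_\sigma(w,y)$ the formula
$$
\delta\|y\|^2\le1\ \wedge\bigwedge_{\sigma(P)=0}\delta\lambda P^2\le1\ \wedge\bigwedge_{\sigma(P)\ne0}\sigma(P)P\ge\delta.
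$$
Its truth value depends only on the signs of $\cT$.

A pair $(\sigma,I)$ is \emph{admissible} if $\sigma\in\SIGN(\cF)$ and, for some value of $(u,\delta,y)$ in $\R^{k+1}$,
$$
I=\{P\in\cF\mid\sigma(P)\ne0,\ \sigma(P)P<2\delta\}.
$$
For such a pair we put
$$
S_{\sigma,I}=\sum_{\sigma(P)=0}P^2+\sum_{P\in I}\big(2\delta-\sigma(P)P\big)^2,
\qquad
G_{\sigma,I}=\Big(y_j^p+\lambda\,\frac{\partial S_{\sigma,I}}{\partial y_j}\Big)_{1\le j\le n}.
$$
\end{notation}

The polynomials $\lambda\,\partial S_{\sigma,I}/\partial y_j$ have degree at most $2d<p$, so $G_{\sigma,I}$ is a monic system. An admissible pair is determined by $\sigma$ and a realizable sign condition on the polynomials $P\pm2\delta$. Hence there are $(sd)^{O(k)}$ admissible pairs, and they can be listed with complexity $(sd)^{O(k)}$.

Let $\upsilon\in\R^\ell$ and $\sigma\in\SIGN(\cF)$. We say that a pair $(\delta,\lambda)$ of positive elements of $\R$ \emph{detects} $\sigma$ at $\upsilon$ if there are an admissible pair $(\sigma,I)$ and a point $\theta\in Z_{G_{\sigma,I}}(\upsilon,\delta,\lambda)$ such that $\Theta_\sigma(\upsilon,\delta,\lambda,\theta)$ holds.

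\begin{lemma}\label{lem:penalty}
Let $\upsilon\in\R^\ell$ and $\sigma\in\SIGN(\cF)$.
\begin{enumerate}
\item If $\sigma\in\SIGN(\cF(\upsilon,y))$, then $(\delta,\lambda)$ detects $\sigma$ at $\upsilon$ for every small enough $\delta>0$ and every $\lambda\ge\delta^{-3}$.
\item If there is $\delta>0$ such that $(\delta,\lambda)$ detects $\sigma$ at $\upsilon$ for arbitrarily large $\lambda\in\R$, then $\sigma\in\SIGN(\cF(\upsilon,y))$.
\end{enumerate}
\end{lemma}

\begin{proof}{Proof:}
We specialize $u$ at $\upsilon$ and omit it from the notation.

For the first item, let $\eta\in\R^n$ realize $\sigma$ and put $M=\sum_j\eta_j^{p+1}$. Note that $p+1$ is even. Let $\delta>0$ be so small that $\delta(n+M)\le1$ and that $2\delta\le|P(\eta)|$ whenever $\sigma(P)\ne0$. Let $\lambda\ge\delta^{-3}$, and consider the semialgebraic functions
\begin{align*}
S(y)&=\sum_{\sigma(P)=0}P(y)^2+\sum_{\sigma(P)\ne0}\max\{0,\,2\delta-\sigma(P)P(y)\}^2,\\
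H(y)&=\sum_{1\le j\le n}y_j^{p+1}+(p+1)\lambda S(y).
\end{align*}
We have $H(\eta)=M$, and the set $\{H\le M\}$ is closed and bounded. So $H$ attains its minimum over $\R^n$ at some point $\theta$. Put
$$
I=\{P\in\cF\mid\sigma(P)\ne0,\ \sigma(P)P(\theta)<2\delta\}.
$$
The pair $(\sigma,I)$ is admissible. The function $t\mapsto\max\{0,t\}^2$ is differentiable, with derivative $2\max\{0,t\}$. Hence the gradient of $H$ at $\theta$ is $(p+1)G_{\sigma,I}(\delta,\lambda,\theta)$. This gradient vanishes, so $\theta$ is a solution of the system.

Since $H(\theta)\le M$, we have
$$
\|\theta\|^2\le n+\sum_j\theta_j^{p+1}\le n+M\le\frac1\delta,
\qquad
S(\theta)\le\frac M\lambda\le\frac1{\delta\lambda}\le\delta^2.
$$
The second estimate gives $\delta\lambda P(\theta)^2\le1$ if $\sigma(P)=0$, and $2\delta-\sigma(P)P(\theta)\le\delta$ if $\sigma(P)\ne0$. Thus $\theta$ satisfies $\Theta_\sigma$.

For the second item, consider the closed and bounded subset of $\R^n$ defined by $\delta\|y\|^2\le1$ and by $\sigma(P)P\ge\delta$ for $\sigma(P)\ne0$. For arbitrarily large $\lambda$, it contains a point at which $\sum_{\sigma(P)=0}P^2\le s/(\delta\lambda)$. So it is non-empty, and the minimum of this sum of squares on it is $0$. A point where the minimum is attained realizes $\sigma$.
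\end{proof}

\begin{defn}\label{def:elim}
We regard the elements of $\R[u,\delta,\lambda]$ as polynomials in $(\delta,\lambda)$ with coefficients in $\R[u]$. We denote by $\Elim(\cF)\subset\D[u]$ the family of the coefficients of the elements of
$$
\bigcup_{(\sigma,I)\ \mathrm{admissible}}\cH(G_{\sigma,I};\cT).
$$
We define $\Elim^*(\cF)\subset\R[u]$ in the same way, with $\cH^*$ in place of $\cH$.
\end{defn}

\begin{proposition}\label{prop:block}
For every $\upsilon\in\R^\ell$, the signs at $\upsilon$ of either $\Elim(\cF)$ or $\Elim^*(\cF)$ determine $\SIGN(\cF(\upsilon,y))$. Moreover, the following bounds hold.
\begin{enumerate}
\item The family $\Elim(\cF)$ has degree at most $4n(2d+1)^{n+1}\log_2(2d+1)$. Its cardinality and the complexity of computing it are $(sd)^{k^{O(1)}}$.
\item The family $\Elim^*(\cF)$ has degree at most $C(k)\,d^{n+1}$ and at most $C(k,d)\,s^{k^{O(1)}}$ elements.
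\end{enumerate}
\end{proposition}

\begin{proof}{Proof:}
Let $E=\sum_{i,j}e_{ij}(u)\delta^i\lambda^j$ belong to the union in Definition \ref{def:elim}. If all the $e_{ij}(\upsilon)$ vanish, then $E(\upsilon,\delta,\lambda)$ is identically zero. Otherwise, among the pairs $(i,j)$ with $e_{ij}(\upsilon)\ne0$, take the largest $j$ and then the smallest $i$. For every small enough $\delta>0$, and every $\lambda$ large enough in terms of $\delta$, the sign of $E(\upsilon,\delta,\lambda)$ is the sign of $e_{ij}(\upsilon)$.

There are finitely many polynomials $E$. So, for $\delta$ small and then $\lambda$ large, their signs at $(\upsilon,\delta,\lambda)$ do not depend on $(\delta,\lambda)$, and they are determined by the signs of the coefficients at $\upsilon$. By Proposition \ref{prop:param}, these signs determine the set $\Sigma_\cT(\upsilon,\delta,\lambda)$ for every system $G_{\sigma,I}$. Therefore they determine which $\sigma\in\SIGN(\cF)$ are detected at $\upsilon$, and the answer is the same for all such $(\delta,\lambda)$. By Lemma \ref{lem:penalty}, the detected sign conditions are exactly the elements of $\SIGN(\cF(\upsilon,y))$.

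The bounds follow from Proposition \ref{prop:param} with $p=2d+1$, $m\le3s+1$ and $\kappa=k+2$. Indeed, there are $(sd)^{O(k)}$ admissible pairs, and each $E$ has at most $(\deg E+1)^2$ coefficients, of degree at most $\deg E$.
\end{proof}

\begin{remark}\label{rem:onevariable}
If $n=1$, Lemma \ref{lem:pairs} allows us to use instead the families
$$
\bigcup_{P,Q\in\cF}\Elim\big(\Der(P)\cup\Der(Q)\big)
\qquad\hbox{and}\qquad
\bigcup_{P,Q\in\cF}\Elim^*\big(\Der(P)\cup\Der(Q)\big).
$$
They satisfy the same degree bounds. Each family $\Der(P)\cup\Der(Q)$ has at most $2d+2$ elements. So the first union has cardinality and complexity $s^2d^{k^{O(1)}}$, and the second one has at most $C(k,d)\,s^2$ elements.
\end{remark}

\section{Main results}\label{sec:main}

We return to a general format $\pi=(n_1,\dots,n_\omega)$ and eliminate the blocks one after the other, starting with the innermost one.

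\begin{defn}\label{def:iterate}
Put $\cF_0=\cF_0^*=\cF$. For $1\le j\le\omega$, we define
$$
\cF_j=\Elim(\cF_{j-1}),\qquad\cF_j^*=\Elim^*(\cF_{j-1}^*),
$$
where the eliminated block is $y^{(\omega+1-j)}$ and the variables before it are the parameters. For the second sequence we take $\D=\R$. If $\pi=(1,\dots,1)$, we use at each step the families of Remark \ref{rem:onevariable}.

We write $m_j=n_{\omega+1-j}$ and $N_j=(m_1+1)\cdots(m_j+1)$, so that $N_0=1$ and $N_\omega=N$.
\end{defn}

Both $\cF_\omega$ and $\cF_\omega^*$ are $\pi$-eliminating for $\cF$. Indeed, suppose that the truth value of a formula depends only on the signs of $\cF_{j-1}$, and quantify the block $y^{(\omega+1-j)}$. The truth value of the new formula depends only on the set of the sign conditions on $\cF_{j-1}$ realized in the fiber. By Proposition \ref{prop:block} and Remark \ref{rem:onevariable}, it depends only on the signs of $\cF_j$. The claim follows by induction, and the argument for $\cF_\omega^*$ is the same.

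For the lower bound we iterate a map of an interval, as Davenport and Heintz \cite{DH} and Brown and Davenport \cite{BD} do with a power map and a piecewise linear map. To reach the exponent $N$, the first variable of each inner block is used at the same time as an intermediate value and to select a conjunct.

\begin{lemma}\label{lem:iterate}
Let $m\ge1$, $d\ge2$ and $J=[0,1)\subset\R$. Define $f:J\to J$ by
$$
f(a)=f_i(a):=(ma-i)^d\qquad\hbox{if }\ i\le ma<i+1,\quad 0\le i<m.
$$
For every format $\pi$, the graph of the iterate $f^{\circ N}$ is defined by a formula of format $\pi$ over at most $8Nm$ polynomials with integer coefficients, of degree at most $d$.
\end{lemma}

\begin{proof}{Proof:}
We first let all the variables range over $J$, and we allow the empty format, for which $N=1$. We prove the following claim by induction on $\omega$. Each of the relations $b=f^{\circ N}(a)$ and $b\ne f^{\circ N}(a)$ is defined by a formula of format $\pi$ with alternating quantifiers, the first of which can be prescribed, over at most $N(2m+4)-3$ integer polynomials of degree at most $d$.

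For the empty format, the $2m+1$ polynomials $ma-i$ $(0\le i\le m)$ and $b-f_i(a)$ $(0\le i<m)$ suffice.

Now let $\pi=(r,\pi')$, $N=(r+1)N'$ and $g=f^{\circ N'}$. With $z_0=a$ and $z_{r+1}=b$, the relation $b=f^{\circ N}(a)$ is equivalent to
$$
\exists z_1\dots\exists z_r\ \bigwedge_{0\le t\le r}z_{t+1}=g(z_t).
$$
Since $g$ is a function from $J$ to $J$, the relation $b\ne f^{\circ N}(a)$ is obtained by negating only the last conjunct.

If $\pi'$ is empty, these formulas have format $\pi$. Otherwise, we use the inductive hypothesis to write the conjunct number $t$ as
$$
\forall x\ \mathbf{Q}x'\ \Phi_t(z_t,z_{t+1},x,x').
$$
Here $x$ is the first variable of the first block of $\pi'$, and $\mathbf{Q}x'$ is the rest of the prefix, which is the same for every $t$. The conjunction of these $r+1$ formulas is equivalent to
$$
\forall x\ \mathbf{Q}x'\bigvee_{0\le t\le r}\Big(t\le(r+1)x<t+1\ \wedge\ \Phi_t\big(z_t,z_{t+1},(r+1)x-t,x'\big)\Big).
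$$
Indeed, each $x\in J$ selects exactly one $t$, and $(r+1)x-t$ runs over $J$ when $x$ runs over the interval which selects $t$. In both cases the number of polynomials is at most
$$
(r+1)\big(N'(2m+4)-3\big)+r+2\le N(2m+4)-3.
$$
We have defined both relations by formulas beginning with $\exists$. Their negations define both relations by formulas beginning with $\forall$. This proves the claim.

Finally, the restriction of the $n+2$ variables to $J$ can be moved into the quantifier free part without changing the prefix. This adds $2n+4\le2N+2$ linear polynomials, and the total is at most $N(2m+6)\le8Nm$.
\end{proof}

\begin{proof}{Proof of Theorem \ref{thm:main}:}
For the first item we take $\cE=\cF_\omega^*$. By Proposition \ref{prop:block}, the degree and the cardinality of $\cF_j^*$ are bounded by numbers $d_j$ and $s_j$ such that $d_0=d$, $s_0=s$ and
$$
d_j=C(k)\,d_{j-1}^{m_j+1},\qquad s_j=C(k,d_{j-1})\,s_{j-1}^{k^{O(1)}}.
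$$
Hence $d_\omega\le C(k)\,d^N$ and $s_\omega\le C(k,d)\,s^{k^{O(\omega)}}$. If $\pi=(1,\dots,1)$, Remark \ref{rem:onevariable} allows us to take $s_j=C(k,d_{j-1})\,s_{j-1}^2$, and then $s_\omega\le C(k,d)\,s^{2^n}$.

For the second item we apply Lemma \ref{lem:iterate} with $m=\lfloor s/(8N)\rfloor$. We obtain a formula of format $\pi$, over at most $s$ polynomials, which defines
$$
Y=\{\upsilon\in\R^\ell\mid\upsilon_1\in J,\ \upsilon_2=f^{\circ N}(\upsilon_1)\}.
$$
Each $f_i$ maps its interval increasingly onto $J$. So each of the $m^N$ compositions
$$
g=f_{i_N}\circ\dots\circ f_{i_1}
$$
coincides with $f^{\circ N}$ on some non-empty open interval. These polynomials have degree $d^N$, and they are pairwise different. Indeed, $g$ is a polynomial in $(ma-i_1)^d$ with $d\ge2$, so the mean of its complex roots is $i_1/m$. Thus $g$ determines $i_1$, hence also $f_{i_N}\circ\dots\circ f_{i_2}$, and we conclude by induction.

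Consider a quantifier free formula defining $Y$, and let $W$ be the product of the different non-zero polynomials occurring in it. The truth value of the formula is constant near every point where $W\ne0$. Since $Y$ has empty interior, $W$ vanishes on $Y$. For each composition $g$, the polynomial $W(u_1,g(u_1),u_3,\dots,u_\ell)$ then vanishes on a non-empty open set, so it is zero, and $u_2-g(u_1)$ divides $W$.

The $m^N$ polynomials $u_2-g(u_1)$ are irreducible, pairwise non-proportional and of degree $d^N$. Therefore some polynomial in the formula has degree at least $d^N$, and $\deg W\ge m^Nd^N$.
\end{proof}

\begin{proof}{Proof of Theorem \ref{thm:algo}:}
We take $\cE=\cF_\omega$. By Proposition \ref{prop:block}, the degree of $\cF_j$ is at most $d_j$, where $d_0=d$ and
$$
d_j=\big\lfloor4m_j(2d_{j-1}+1)^{m_j+1}\log_2(2d_{j-1}+1)\big\rfloor.
$$
This gives the bound for $\omega=1$. In general, since $(m_j+1)(N_{j-1}-1)+1\le N_j-1$, we obtain by induction
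$$
d_j\le C(n)\,d^{N_j}(\log_2d)^{N_j-1}.
$$

Put $s_0=s$, and let $s_j$ bound both the cardinality of $\cF_j$ and the complexity of step $j$. By Proposition \ref{prop:block}, we can take $s_jd_j\le(s_{j-1}d_{j-1})^{k^{O(1)}}$. Hence $\cE$ is computed with complexity $(sd)^{k^{O(\omega)}}$.

To obtain the formula (\ref{eq:output}), we compute $\SIGN(\cE)$, with complexity $s_\omega^{\ell+1}d_\omega^{O(\ell)}$. The proofs of Lemma \ref{lem:pairs} and of Propositions \ref{prop:param} and \ref{prop:block} show how to pass from a realizable sign condition on $\cF_j$ to the set of the sign conditions on $\cF_{j-1}$ realized in the fiber. This uses only the lists already computed, and no operation in $\D$. Starting from $\tau\in\SIGN(\cE)$ and repeating this $\omega$ times, we get a tree whose leaves are sign conditions on $\cF$. We decide whether $\tau\in T$ by evaluating (\ref{eq:formula}) on this tree. The total complexity is $(sd)^{k^{O(\omega)}}$.

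Suppose finally that $\pi=(1,\dots,1)$, and put $e_j=\log_2d_j\ge1$. We have $d_j\le75\,d_{j-1}^2\log_2d_{j-1}$, so
$$
e_j\le2e_{j-1}+\log_2e_{j-1}+7\le10\,e_{j-1}.
$$
Hence $\log_2e_{j-1}\le4j+\log_2e_0$, and
$$
\frac{e_j}{2^j}\le\frac{e_{j-1}}{2^{j-1}}+\frac{4j+7+\log_2e_0}{2^j}.
$$
Summing over $j$ gives $d_j\le d^{O(2^j)}$. By Remark \ref{rem:onevariable} we can take $s_j=s_{j-1}^2d_{j-1}^{k^{O(1)}}$, and therefore
$$
s_n\le s^{2^n}\prod_{1\le j\le n}d_{j-1}^{2^{n-j}k^{O(1)}}\le s^{2^n}d^{2^nk^{O(1)}}.
$$
Including the computation of $\SIGN(\cE)$, the complexity is $s^{2^n(\ell+1)}d^{2^nk^{O(1)}}$.
\end{proof}

\begin{remark}\label{rem:coefficients}
Suppose that $\cF\subset\D[u,y]$ and that the fraction field of $\D$ is archimedean, for instance $\D=\mathbb{Z}$. Using Remark \ref{rem:arch} in the third step of the proof of Proposition \ref{prop:param}, we obtain a finite $\pi$-eliminating family in $\D[u]$ of degree at most $C(k)\,d^N$.

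For output with integer coefficients, the lower bounds also hold when $\ell=1$. In the formula of Lemma \ref{lem:iterate}, set $b=1/q$, where $q$ is a prime number not dividing $m$, and clear denominators. The resulting formula defines a finite set which contains a root of each polynomial $qg-1$. These polynomials are pairwise non-proportional, since they are different and have the same leading coefficient. They are irreducible over $\mathbb{Q}$, by Eisenstein's criterion applied to the reversed polynomials. One concludes as before.
\end{remark}

We end by stating what is not achieved here. The constant $C(k,d)$ in Theorem \ref{thm:main} comes from the compactness theorem. We do not know whether it can be taken polynomial in $d$, nor whether the factor $C(k)$ in the degree can be made independent of $\ell$. For blocks of more than one variable, we do not know whether the optimal degree can be reached with $C(k,d)\,s^N$ polynomials. Finally, the gain of Theorem \ref{thm:algo} over the critical point method is in the degree of the output and not in the complexity, and our proofs are not purely algebraic in the sense of \cite{PR}.

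\end{document}
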